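\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{R})}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HOS}{\mathrm{Homeo}^+(S^1)}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\rotild}{\widetilde{\mathrm{rot}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\sm}{\smallsetminus}

\title[Rigid actions are geometric]{A short proof that rigid surface group
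actions on the circle are geometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mann and Wolff that every rigid action
of a closed surface group on the circle is geometric. The argument needs only
path-rigidity, so it also settles the case that they left open.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Rigidity in the character space}

Let $\Sigma$ be a closed orientable surface of genus $g\geq 2$, and let
$\Gamma=\pi_1\Sigma$. The orientation-preserving actions of $\Gamma$ on the
circle form the space $\Hom(\Gamma,\HOS)$, which carries the compact-open
topology. Its quotient by conjugation is not Hausdorff. Following Mann and
Wolff~\cite{MW}, we call the largest Hausdorff quotient of this quotient the
\emph{character space}, and we call two representations
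\emph{$\chi$-equivalent} when they have the same image in it.

\begin{definition}[\cite{MW}]
A representation is \emph{rigid} if it defines an isolated point of the
character space. It is \emph{path-rigid} if it is $\chi$-equivalent to every
representation in its path component.
\end{definition}

An isolated point of a Hausdorff space is open and closed, so rigid
representations are path-rigid.

\subsection{Geometric representations}

Hyperbolic structures on $\Sigma$ give actions of $\Gamma$ on the circle
$\partial\HH$, and Matsumoto~\cite{Matsumoto} showed that these are rigid. They
belong to the following family, which also contains their lifts to finite covers
of the circle.

\begin{definition}[\cite{MannSurvey,MW}]
A representation $\Gamma\to\HOS$ is \emph{geometric} if its $\chi$-equivalence
class contains an isomorphism onto a cocompact lattice of a connected Lie group
$G\subset\HOS$ that acts transitively on $S^1$.
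\end{definition}

Mann~\cite{Mann} proved that all geometric representations are rigid (see
\cite[\S 1.2]{MW} for this formulation). The converse is the main theorem
of~\cite{MW}.

\begin{theorem}[Mann--Wolff]\label{thm:rigid}
Every rigid representation $\Gamma\to\HOS$ is geometric.
\end{theorem}

\subsection{Results}

We give a short, self-contained proof of Theorem~\ref{thm:rigid}, in the
following stronger form.

\begin{theorem}\label{thm:main}
Every path-rigid representation $\Gamma\to\HOS$ is geometric.
\end{theorem}

With Mann's theorem, this shows that rigidity, path-rigidity and geometricity
are equivalent. Mann and Wolff obtained Theorem~\ref{thm:main} except for
representations of Euler number zero in which a subsurface of genus $g-1$ has a
finite orbit. They left that case open, and we know of no earlier treatment of
it. They also gave a simpler proof for Euler number at least $g$ in absolute
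value~\cite{MWFuchsian}.

The proof in~\cite{MW} sorts one-holed tori into three types and analyses each of
them. It then finds the number and the cyclic order of the periodic points of
many curves, computes the Euler number, and applies Matsumoto's theory of basic
partitions~\cite{MatsumotoBP}. None of these steps occurs here. We use only
elementary surface topology and the classical facts on circle homeomorphisms
listed in Section~\ref{ssec:circle}.

\subsection{Strategy of the proof and organization}

After the preliminaries of Section~\ref{sec:prelim}, we may assume that the
path-rigid representation $\rho$ is minimal. The aim is to build an equivariant
map $S^1\to\partial\HH$.

\smallskip\noindent\textit{Step 1: continuity} (Section~\ref{sec:cont}).
Along a path of representations starting at $\rho$, the semi-conjugacies
$\phi_t$ to $\rho$ can be chosen continuous in $t$, with $\phi_0=\id$.

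\smallskip\noindent\textit{Step 2: fixed sets} (Section~\ref{sec:per}).
Cut $\Sigma$ along a nonseparating curve $b$, and let $F$ be the fundamental
group of the result. Using Step~1, we show that nontrivial elements of $F$ have
totally disconnected fixed sets.

\smallskip\noindent\textit{Step 3: separation} (Section~\ref{sec:sep}).
If we bend $\rho$ along $b$, then $\phi_t$ commutes with $F$. Being continuous in
$t$, it cannot move the points of these fixed sets. This one remark assigns a
side of the axis of $b$ to each interval between periodic points of $b$.

\smallskip\noindent\textit{Conclusion} (Section~\ref{sec:proof}).
These choices of sides force a minimal invariant subset of
$S^1\times\partial\HH$ to be the graph of a covering map, and so $\rho$ is a lift
of the action on $\partial\HH$.

\smallskip
Several ingredients are borrowed. From~\cite{MW} we take bending by flows
(Lemma~\ref{lem:flow}), its use to realize powers of Dehn twists, and
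Proposition~\ref{prop:rational}, which we reprove by a variant of their argument.
The reduction to minimal actions is as in~\cite{MWFuchsian}. Building a
semi-conjugacy as a supremum goes back to Ghys~\cite{Ghys87}. The proof of
Proposition~\ref{prop:free} adapts the usual argument that generic
homeomorphisms generate a free group~\cite{Ghys01}, and restores the surface
relation by a conjugacy, in the spirit of~\cite{EHN,ABR}. Deroin~\cite{Deroin}
also recognizes geometric actions, in the analytic setting, through a covering
map to the boundary of the group.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

\subsection{Curves, walls and tiles}\label{ssec:curves}

We refer to~\cite{FM} for background. Say that $a\in\Gamma$ is \emph{dual} to
$b\in\Gamma$ if they are represented by simple loops that meet only at the base
point and cross there. Equivalently, $(a,b)$ begins a standard system of
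generators, with relation
\[ [a,b]\,[a_2,b_2]\cdots[a_g,b_g]=1,\qquad\text{where } [a,b]=aba^{-1}b^{-1}. \]
In that case $a^{-1}$ and all the $ab^n$, $n\in\Z$, are dual to $b$. So is one of
$sa$ and $s^{-1}a$, for each $s\in\{a_2,b_2,\ldots,a_g,b_g\}$: slide one end of
$a$ along $s$. Hence \emph{the elements dual to $b$ form a symmetric generating
set of $\Gamma$}.

Cutting $\Sigma$ along $b$ gives a surface whose fundamental group $F$ is free on
$b,a_2,b_2,\ldots,a_g,b_g$. Its boundary loops are $b$ and
$b'=([a_2,b_2]\cdots[a_g,b_g])^{-1}b$, and
\[ \Gamma=\langle F,a\mid aba^{-1}=b'\rangle . \]

Fix a hyperbolic structure on $\Sigma$, so that $\Gamma$ is a cocompact lattice
in $\PSL$. It acts minimally on $\partial\HH$. A \emph{wall} is a lift to $\HH$
of a nonseparating simple closed geodesic. Thus the walls are the translates of
the axes of the elements $b$ that have a dual. For one such $b$, the translates
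of its axis are disjoint, and they cut $\HH$ into regions that we call
\emph{tiles}. The graph of adjacent tiles is the Bass--Serre tree of the
splitting above. In particular, the two tiles along the axis of $b$ are $T$ and
$a^{-1}T$, where $T$ has stabilizer $F$.

\begin{observation}\label{obs:fill}
Every complete geodesic of $\HH$ is crossed by a wall.
\end{observation}

\begin{proof}
Take a chain of $2g$ simple closed geodesics, in which consecutive ones meet once
and the others are disjoint. They are nonseparating and their complement is a
disc, so their lifts cut $\HH$ into bounded polygons. Each of these lifts is
crossed by another one, and any other geodesic crosses one of them when it leaves
a polygon.
\end{proof}

\subsection{Homeomorphisms of the circle}\label{ssec:circle}

Write $S^1=\R/\Z$. A \emph{monotone map} is a continuous map $S^1\to S^1$ with a
nondecreasing lift that commutes with $x\mapsto x+1$. An action is
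\emph{minimal} if all its orbits are dense. We use the following classical facts;
see \cite{Ghys01,Navas}.

\begin{enumerate}
\item (Poincar\'e) For a lift $\tilde f$ of $f\in\HOS$, the translation number
  $\rotild(\tilde f)=\lim\tilde f^n(0)/n$ is continuous in $\tilde f$, and
  $|\tilde f(x)-x-\rotild(\tilde f)|\leq 1$ for all $x$. Its class
  $\rot(f)\in\R/\Z$ is a conjugacy invariant, which is rational exactly when the
  set $\Per(f)$ of periodic points is nonempty. In that case all periodic points
  have the same period $q$, so $\Per(f)=\Fix(f^q)$. Otherwise $f$ has a unique
  minimal set, in which every half-orbit is dense. This set is a Cantor set,
  unless $f$ is conjugate to a rotation.
\item If an action $\rho$ has no finite orbit, there are a minimal action $\rho'$
  and a monotone map $h$ with $h\rho(\gamma)=\rho'(\gamma)h$ for all $\gamma$.
\item A compact subgroup of $\HOS$ is conjugate into $\SO(2)$.
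\item (H\"older) A group acting freely on an open interval by
  orientation-preserving homeomorphisms is abelian.
\end{enumerate}

A \emph{flow} is a continuous homomorphism $t\mapsto k_t$ from $\R$ to $\HOS$. We
use the same symbol for the lifted flow on $\R$. The next lemma is essentially in
\cite[\S 2.2]{MW}.

\begin{lemma}\label{lem:flow}
For each $f\in\HOS$ there are a closed nowhere dense set $R(f)$ and a flow $k_t$
commuting with $f$, such that $k_t$ fixes $R(f)$ pointwise and $k_t(x)>x$ for all
$t>0$ and all $x\in\R$ not lying over $R(f)$. If $f$ has a point of period $q$,
then $R(f)\subset\Per(f)$, and there is also a flow $h_t$ commuting with $f$ such
that $h_1=f^q$.
\end{lemma}

\begin{proof}
If $f$ is conjugate to a rotation, take $R(f)=\emptyset$, the corresponding
rotation flow for $k_t$, and $h_t=\id$. Otherwise, let $R(f)$ be the frontier of
$\Per(f)$ if $\rot(f)$ is rational, and the minimal Cantor set if not. Choose one
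interval $I$ in each $f$-orbit of components of $S^1\sm R(f)$. Its stabilizer in
$\langle f\rangle$ is trivial in the irrational case. In the rational case it is
generated by $f^q$, which is either the identity or fixed point free on $I$. So
we can identify $I$ with $\R$, preserving orientation, in such a way that the
generator of the stabilizer is a translation $x\mapsto x+c_I$. Put $k_t(x)=x+t$
and $h_t(x)=x+c_It$ on $I$. Transport these flows by the powers of $f$, and
extend them by the identity on $R(f)$.
\end{proof}

\begin{lemma}\label{lem:conj}
Let $f_t$ be a path in $\HOS$ with $f_0=f$ and $\Per(f)\neq\emptyset$. Suppose
that all the $f_t$ agree with $f$ outside a compact set
$L\subset S^1\sm\Per(f)$. Then, for small $t$, we have $f_t=g_tfg_t^{-1}$ for a
path $g_t$ in $\HOS$ with $g_0=\id$.
\end{lemma}

\begin{proof}
Let $q$ be the period and $\Omega=S^1\sm\Per(f)$. The maps $f_t^q$ and $f^q$
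agree outside the compact set $\bigcup_{0\leq i<q}f^{-i}(L)$, on which $f^q$ has
no fixed point. Hence $\Per(f_t)=\Per(f)$ for small $t$. Under backward iteration
of either $f$ or $f_t$, a compact subset of $\Omega$ then meets $L$ only finitely
many times. Therefore the homeomorphisms $f_t^nf^{-n}$, and their inverses
$f^nf_t^{-n}$, are independent of $n$ on each compact subset of $\Omega$ once $n$
is large. They all fix $\Per(f)$ pointwise. So
$g_t=\lim_{n\to+\infty}f_t^nf^{-n}$ is a bijection preserving the cyclic order,
that is, an element of $\HOS$, and $g_tf=f_tg_t$. For each $x$ we have
$g_t(x)=f_t^nf^{-n}(x)$ with $n$ independent of $t$. Thus $t\mapsto g_t$ is
continuous pointwise, and hence uniformly, by monotonicity.
\end{proof}

\subsection{Deformations}\label{ssec:deform}

A \emph{deformation} of $\rho$ is a path of representations
$(\rho_t)_{t\in[0,1]}$ with $\rho_0=\rho$. The functions
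$\rho\mapsto\rot(\rho(\gamma))$ are continuous and conjugacy invariant, so they
factor through the character space. Hence \emph{along a deformation of a
path-rigid representation, all rotation numbers are constant}. By continuity, so
are the translation numbers of continuously chosen lifts.

Let $a$ be dual to $b$. If a flow $k_t$ commutes with $\rho(a)$, then replacing
$\rho(b)$ by $\rho(b)k_t$ does not change $[\rho(a),\rho(b)]$. Keeping the other
standard generators fixed, we obtain a deformation, called \emph{bending along
$a$}. In the same way, \emph{bending along $b$} replaces $\rho(a)$ by
$\rho(a)h_t$, for a flow $h_t$ commuting with $\rho(b)$. It does not change
$\rho|_F$.

\begin{lemma}\label{lem:minimal}
A path-rigid representation $\rho$ is not conjugate into $\SO(2)$, and it can be
deformed to a minimal representation.
\end{lemma}

\begin{proof}
The first claim holds because $\Hom(\Gamma,\SO(2))$ is a torus, with the rotation
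numbers of the generators as coordinates.

Suppose that $\rho$ has a finite orbit, which after conjugation is
$\frac1n\Z/\Z$. For $0<s\leq1$, define $\sigma_s(\frac jn+x)=\frac jn+sx$, where
$0\leq x<\frac1n$. Let $\gamma$ act by $\sigma_s\rho(\gamma)\sigma_s^{-1}$ on the
image of $\sigma_s$, and by the rotation of angle $\rot(\rho(\gamma))$ elsewhere.
As $s\to0$, this deforms $\rho$ into $\SO(2)$. Since path-rigidity depends only
on the path component, this contradicts the first claim.

So there are $\rho'$ and $h$ as in fact~(2). For $t<1$ the map
$h_t=(1-t)\id+th$, defined using lifts, is a homeomorphism. As $t\to1$, the
uniform distance between $h_t\rho(\gamma)$ and $\rho'(\gamma)h_t$ tends to zero.
Thus the path $h_t\rho h_t^{-1}$ runs from $\rho$ to $\rho'$.
\end{proof}

The minimal representation so obtained is path-rigid and $\chi$-equivalent to
$\rho$. It therefore suffices to prove Theorem~\ref{thm:main} under the following
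hypothesis.

\begin{assumption}
From now on, $\rho$ is path-rigid and minimal. For the action on $S^1$, we often
write $\gamma$ in place of $\rho(\gamma)$.
\end{assumption}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Semi-conjugacies along a path}\label{sec:cont}

\begin{proposition}\label{prop:cont}
For every deformation $\rho_t$ of $\rho$, there is a path of monotone maps
$\phi_t$, continuous in the uniform topology, such that $\phi_0=\id$ and
\[ \phi_t\,\rho_t(\gamma)=\rho(\gamma)\,\phi_t
   \qquad\text{for all }\gamma\in\Gamma\text{ and }t\in[0,1]. \]
\end{proposition}

\begin{proof}
Let $E_t$ be the set of monotone maps $\phi$ with
$\phi\rho_t(\gamma)=\rho(\gamma)\phi$ for all $\gamma$, and let
$E=\{(t,\phi)\mid\phi\in E_t\}$. We show that $E\to[0,1]$ is a covering. Lifting
$[0,1]$ from the point $(0,\id)$ then proves the proposition.

\smallskip\noindent\emph{Each $E_t$ is nonempty.}
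Consider the group of pairs $\alpha=(\gamma,\alpha_0)$, where $\alpha_0$ is a
lift of $\rho(\gamma)$. Let $\alpha_t$ be the lift of $\rho_t(\gamma)$ obtained
from $\alpha_0$ by continuity. Then $\alpha\mapsto\alpha_t$ is a homomorphism.
Since $\alpha_t$ and $\alpha_0$ have the same translation number, they differ by
at most $2$ at every point. So
\[ \Phi(x)=\sup_\alpha\ \alpha_0^{-1}\alpha_t(x) \]
is finite. This map is nondecreasing, commutes with $x\mapsto x+1$, and satisfies
$\Phi\alpha_t=\alpha_0\Phi$ for all $\alpha$. Its image is dense, by minimality
of $\rho$. Hence $\Phi$ has no jumps, and it defines an element of $E_t$.

\smallskip\noindent\emph{The space $E$ is compact.}
It is closed in $[0,1]\times C(S^1,S^1)$, so it suffices to prove equicontinuity.
Given $\varepsilon>0$, cut the circle into finitely many open arcs $A_i$ of
length less than $\varepsilon/2$. By minimality there is a finite set
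$D\subset\Gamma$ such that, for each $i$, the arcs $\gamma A_i$ with
$\gamma\in D$ cover $S^1$. If $(t,\phi)\in E$, the arcs
$\rho_t(\gamma)\phi^{-1}(A_i)=\phi^{-1}(\gamma A_i)$ also cover $S^1$, so one of
them has length at least $1/|D|$. The maps $\rho_t(\gamma)$, for $t\in[0,1]$ and
$\gamma\in D$, are equicontinuous. Hence $\phi^{-1}(A_i)$ has length at least
some $\delta>0$, independent of $t$, $\phi$ and $i$. An arc shorter than $\delta$
contains no $\phi^{-1}(A_i)$, so its image has length at most $\varepsilon$.

\smallskip\noindent\emph{The centralizer $Z$ of $\rho(\Gamma)$ in $\HOS$ acts
simply transitively on each $E_t$.}
It acts by composition on the left, and freely since monotone maps are onto. Fix
a minimal closed invariant set $M$ of $\rho_t$, and let $\phi\in E_t$. Then
$\phi(M)=S^1$ by minimality of $\rho$, so $\phi$ is constant on each component of
$S^1\sm M$. The points near which $\phi$ is not constant thus form a nonempty
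closed invariant subset of $M$, which must be $M$. In other words, $\phi$ is
constant on an open arc exactly when that arc misses $M$. Any two maps
$\phi,\phi'\in E_t$ therefore have the same fibers, so $\phi'=z\phi$ for some
$z\in\HOS$. Equivariance gives $z\in Z$.

\smallskip
In particular $Z=E_0$ is compact, so after conjugation it is a closed subgroup of
$\SO(2)$. If it were all of $\SO(2)$, then $\rho(\Gamma)$ would consist of
rotations, contrary to Lemma~\ref{lem:minimal}. So $Z$ is finite, and $E\to E/Z$
is a covering. Finally, $E/Z\to[0,1]$ is a continuous bijection from a compact
space, hence a homeomorphism.
\end{proof}

\begin{corollary}\label{cor:persist}
Let $\rho_t$ be a deformation of $\rho$. If $\rho(\gamma)$ is the identity on an
open interval $J$, then $\rho_t(\gamma)$ has a fixed point in $J$ for all small
$t$.
\end{corollary}

\begin{proof}
Let $J'\subset J$ be a nondegenerate compact interval. For small $t$ we have
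$\phi_t^{-1}(J')\subset J$. The map $\rho_t(\gamma)$ preserves $\phi_t^{-1}(y)$
for every $y\in J'$, and all but countably many of these fibers are single
points.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodic sets}\label{sec:per}

In this section and the next, $b$ is any element of $\Gamma$ that has a dual, and
we use the notation of Section~\ref{ssec:curves}.

\begin{proposition}[{\cite[Proposition~4.1]{MW}}]\label{prop:rational}
The set $\Per(b)$ is nonempty.
\end{proposition}

\begin{proof}
Suppose that $\rot(b)$ is irrational, and let $C$ be the minimal set of $b$.

We claim that $C\subset R(a)$ for every $a$ dual to $b$. If not, $C\sm R(a)$ is
uncountable, so it contains a point accumulated from the right by $C$. Let
$x\in\R$ be a lift of this point, $f$ a lift of $b$, and $k_t$ the flow given by
Lemma~\ref{lem:flow} for $a$. Backward orbits are dense in $C$, so there are
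integers $n\geq1$ and $p$ with $x<f^{-n}(x)+p<k_1(x)$. Then
\[ f^n(x)<x+p<f^n(k_1(x))\leq(fk_1)^n(x), \]
and so $\rotild(f)\leq p/n\leq\rotild(fk_1)$. Bending along $a$ shows that these
two translation numbers are equal. This contradicts irrationality and proves the
claim. In particular, $C$ is a Cantor set.

Now let $a$ be dual to $b$, and suppose that $a(C)$ meets a component $I$ of
$S^1\sm C$. The intervals $b^n(I)$ have lengths tending to zero, and they
accumulate at every point of $C$. Hence $b^n(\overline I)\subset a^{-1}(I)$ for
some $n$, and $ab^n$ has a fixed point. Since $ab^n$ is dual to $b$, we get
$C\subset R(ab^n)\subset\Fix(ab^n)$. But then $a(C)=ab^n(C)=C$, which does not
meet $I$.

So $a(C)\subset C$ for every $a$ dual to $b$. These elements form a symmetric
generating set, so $C$ is $\Gamma$-invariant, contrary to minimality.
\end{proof}

\begin{lemma}\label{lem:thin}
The set $\Per(b)$ is nowhere dense.
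\end{lemma}

\begin{proof}
Let $q$ be the period of $b$, and let $a$, $f$ and $k_t$ be as above. If the
lemma fails, $b^q$ is the identity on an open interval $J$, which we may take
disjoint from $R(a)$. Then $f^q(x)=x+p$ over $J$, for some integer $p$. For small
$t>0$ and all $x$ over $J$,
\[ x+p<f^q(k_t(x))\leq(fk_t)^q(x)<x+p+1. \]
So after bending along $a$, the element $b^q$ has no fixed point in $J$. This
contradicts Corollary~\ref{cor:persist}.
\end{proof}

The same corollary now gives a statement about the whole group $F$.

\begin{proposition}\label{prop:free}
For every nontrivial $\gamma\in F$, the set $\Fix(\gamma)$ is nowhere dense.
\end{proposition}

\begin{proof}
Suppose not. Let $\gamma=s_n\cdots s_1$ be a shortest nontrivial reduced word, in
the free basis of $F$ and its inverses, that acts as the identity on some open
interval $J$. Shorter nontrivial words have nowhere dense fixed sets, and
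$\Per(b)$ and $\Per(b')=a\Per(b)$ are nowhere dense. By Baire's theorem there is
$y\in J$ such that
\begin{itemize}
\item the points $s_i\cdots s_1(y)$, for $0\leq i<n$, are distinct, and
\item the $F$-orbit of $y$ avoids $\Per(b)\cup\Per(b')$.
\end{itemize}
Let $V\subset J$ be a closed interval around $y$, so small that the intervals
$V_i=s_i\cdots s_1(V)$, for $0\leq i<n$, are disjoint. Let $k_t$ be a flow
supported on $V$, with no fixed point in the interior of $V$ when $t\neq0$.
Define an action $\rho_t$ of the free group $F$ by setting
$\rho_t(s_1)=\rho(s_1)k_t$ and leaving the other basis elements unchanged.

This alters $s_1$ only on $V_0$, and $s_1^{-1}$ only on $V_1$. Since
$s_2\neq s_1^{-1}$, it does not alter $s_{i+1}$ on $V_i$ for $1\leq i<n$.
Therefore
\[ \rho_t(\gamma)=\rho(\gamma)k_t=k_t\quad\text{on }V. \]

We now extend $\rho_t$ to $\Gamma$. The maps $\rho_t(b)$ and $\rho_t(b')$ agree
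with $b$ and $b'$ outside finitely many translates of $V$, by elements of $F$
that depend only on the words $b$ and $b'$. If $V$ was chosen small enough, these
translates avoid $\Per(b)\cup\Per(b')$. Lemma~\ref{lem:conj} then gives paths
$g_t$ and $g'_t$, starting at the identity and defined for small $t$, with
\[ \rho_t(b)=g_t\,\rho(b)\,g_t^{-1},\qquad
   \rho_t(b')=g'_t\,\rho(b')\,(g'_t)^{-1}. \]
Put $\rho_t(a)=g'_t\,\rho(a)\,g_t^{-1}$. The relation $aba^{-1}=b'$ is preserved,
so we obtain a deformation of $\rho$. For small $t>0$, the map $\rho_t(\gamma)$
has no fixed point in the interior of $V$. This contradicts
Corollary~\ref{cor:persist}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A separation property}\label{sec:sep}

For a wall $\ell$, let $\Per(\ell)\subset S^1$ be the periodic set of a generator
of its stabilizer. By Section~\ref{sec:per}, it is closed, nonempty and nowhere
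dense. Call the components of $S^1\sm\Per(\ell)$ the \emph{$\ell$-intervals}.
This section proves the following.

\begin{proposition}\label{prop:sep}
Let $\ell$ be a wall and $I$ an $\ell$-interval. Then all the $\Gamma$-translates
$\ell'$ of $\ell$ with $\Per(\ell')\cap I\neq\emptyset$ lie on the same side of
$\ell$.
\end{proposition}

Consider the tiles cut out by the translates of $\ell$. For a tile $T$ with
stabilizer $\Gamma_T$, set
\[ \Lambda_T=\overline{\bigcup_{\gamma\in\Gamma_T\sm\{1\}}\Fix(\gamma)}\
   \subset S^1 . \]
Then $\Lambda_{\gamma T}=\gamma\Lambda_T$, and $\Lambda_T$ contains the periodic
set of each wall bounding $T$. We need one lemma to cross a wall, and one to
cross a tile.

\begin{lemma}\label{lem:wall}
If the tiles $T$ and $T'$ are adjacent along $\ell$, then no $\ell$-interval
meets both $\Lambda_T$ and $\Lambda_{T'}$.
\end{lemma}

\begin{proof}
We may assume that $\ell$ is the axis of $b$, that $\Gamma_T=F$, and that
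$T'=a^{-1}T$. Both $\Lambda_T$ and $\Lambda_{T'}$ are $b$-invariant. Let $q$ be
the period of $b$. Bend along $b$, using a flow $h_t$ with $h_1=b^q$, and let
$\phi_t$ be given by Proposition~\ref{prop:cont}.

The action of $F$ does not change, so $\phi_t$ commutes with $F$. If
$x\in\Fix(\gamma)$ for some nontrivial $\gamma\in F$, then $t\mapsto\phi_t(x)$ is
a path in $\Fix(\gamma)$ starting at $x$. By Proposition~\ref{prop:free}, this
path is constant. Hence
\[ \phi_1=\id\quad\text{on }\Lambda_T. \]
We also have $a\phi_1=\phi_1ab^q$, and $ab^q$ maps $\Lambda_{T'}$ onto
$\Lambda_T$. Hence
\[ \phi_1=b^q\quad\text{on }\Lambda_{T'}. \]

Suppose that an $\ell$-interval $I$ contains points $x\in\Lambda_T$ and
$y\in\Lambda_{T'}$. The points $b^{qn}(x)$, for $n\in\Z$, are fixed by $\phi_1$.
They cut $I$ into compact intervals, each preserved by the monotone map $\phi_1$.
But $\phi_1^n(y)=b^{qn}(y)$ tends to an end of $I$, a contradiction.
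\end{proof}

\begin{lemma}\label{lem:tile}
Let $\ell$ and $\ell'$ be distinct walls bounding a tile $T$. An $\ell$-interval
$I$ that misses $\Lambda_T$ is contained in an $\ell'$-interval that meets
$\Lambda_T$.
\end{lemma}

\begin{proof}
Since $\Per(\ell')\subset\Lambda_T$, the interval $I$ lies in an $\ell'$-interval
$I'$. Suppose that $I'$ misses $\Lambda_T$. The endpoints of $I$ are in
$\Lambda_T$, so $I'=I$. The stabilizer of $I$ in $\Gamma_T$ then contains two
hyperbolic elements with distinct axes $\ell$ and $\ell'$, and these do not
commute. But this stabilizer acts freely on $I$, by the definition of
$\Lambda_T$. This contradicts H\"older's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
By Lemma~\ref{lem:wall}, $I$ misses $\Lambda_{T_1}$ for some tile $T_1$ adjacent
to $\ell$. Let $\ell'$ be a translate of $\ell$ lying on the side of $T_1$. A
shortest path from $\ell$ to $\ell'$ meets successive translates
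$\ell=\ell_0,\ell_1,\ldots,\ell_n=\ell'$, with a tile $T_i$ between $\ell_{i-1}$
and $\ell_i$. By Lemma~\ref{lem:tile}, $I$ lies in an $\ell_1$-interval $I_1$
that meets $\Lambda_{T_1}$. If $n>1$, then $I_1$ misses $\Lambda_{T_2}$ by
Lemma~\ref{lem:wall}, and we can repeat the argument. After $n$ steps we find
that $I$ lies in an $\ell'$-interval, so it misses $\Per(\ell')$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main} and comments}\label{sec:proof}

\subsection{The boundary map}

\begin{proposition}\label{prop:map}
There is a continuous $\Gamma$-equivariant map $\beta\colon S^1\to\partial\HH$.
\end{proposition}

\begin{proof}
Let $K$ be a minimal nonempty closed invariant set for the diagonal action of
$\Gamma$ on $S^1\times\partial\HH$. The actions on both factors are minimal, so
$K$ projects onto each of them. For $x\in S^1$, put
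$K_x=\{\xi\mid(x,\xi)\in K\}$. It suffices to show that each $K_x$ is a single
point, since a map between compact Hausdorff spaces with closed graph is
continuous. We first claim:
\begin{itemize}
\item[$(*)$] if the endpoints of a wall $\ell$ strictly separate two points of
$K_x$, then $x\in\Per(\ell)$.
\end{itemize}
Let $\xi_0$ be an endpoint of $\ell$. The fiber of $K$ over $\xi_0$ is a nonempty
closed subset of $S^1$, invariant under the stabilizer of $\ell$. Every orbit of
this stabilizer has a point of $\Per(\ell)$ in its closure, so the fiber contains
a point $x_0\in\Per(\ell)$. The orbit of $(x_0,\xi_0)$ is dense in $K$. Suppose
that $x$ lies in an $\ell$-interval $I$. Approximating the two given points of
$K$, we find $\gamma_1,\gamma_2\in\Gamma$ such that $\gamma_1x_0$ and
$\gamma_2x_0$ are in $I$, while $\gamma_1\xi_0$ and $\gamma_2\xi_0$ are strictly
separated by the endpoints of $\ell$. Translates of $\ell$ do not cross $\ell$,
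so $\gamma_1\ell$ and $\gamma_2\ell$ lie on opposite sides of it. Both of their
periodic sets meet $I$. This contradicts Proposition~\ref{prop:sep} and
proves~$(*)$.

If $K_x=\partial\HH$, then $(*)$ applies to all the translates of a wall $\ell$.
The orbit of $x$ then lies in the nowhere dense set $\Per(\ell)$, contrary to
minimality.

So if $K_x$ has more than one point, its complement has a component $A$ with
distinct endpoints $\xi,\eta\in K_x$. By Observation~\ref{obs:fill}, some wall
$\ell$ crosses the geodesic from $\xi$ to $\eta$, and one endpoint of $\ell$ lies
in $A$. By~$(*)$, some hyperbolic element $\gamma\in\Gamma$ with axis $\ell$
fixes $x$, and therefore preserves $K_x$. Hence $K_x$ contains
$\lim_{n\to\pm\infty}\gamma^n\xi$, that is, both endpoints of $\ell$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $\beta$ is a covering. Identify $\partial\HH$ with $\R/\Z$ so that
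the degree $d$ of $\beta$ is nonnegative, and let $\tilde\beta\colon\R\to\R$ be a
lift. For each lift $\alpha$ of an element $\rho(\gamma)$, there is a lift
$\alpha'$ of the action of $\gamma$ on $\partial\HH$ such that
$\tilde\beta\alpha=\alpha'\tilde\beta$. Both $\alpha$ and $\alpha'$ are
increasing.

If $d=0$, the image of $\tilde\beta$ is compact and its maximum is fixed by every
$\alpha'$. This is impossible, as $\Gamma$ fixes no point of $\partial\HH$. So
$d>0$, and $\tilde\beta$ attains its maximum on $(-\infty,0]$. The set
\[ \{x\in\R\mid\tilde\beta(y)\leq\tilde\beta(x)\text{ for all }y\leq x\} \]
is therefore nonempty. It is closed and invariant under every $\alpha$, so by
minimality it is $\R$. Thus $\tilde\beta$ is nondecreasing. The set where it is
locally constant is open, invariant and not all of $\R$, so it is empty. Hence
$\tilde\beta$ is a homeomorphism, and $\beta$ is a covering of degree $d$.

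Let $G\subset\HOS$ be the group of all lifts through $\beta$ of elements of
$\PSL$. This is the connected $d$-fold cover of $\PSL$, and it acts transitively
on $S^1$. By equivariance, $\rho(\gamma)$ belongs to $G$ and projects to
$\gamma$. So $\rho$ is faithful, and its image has index $d$ in the preimage of
the cocompact lattice $\Gamma\subset\PSL$. This image is thus a cocompact lattice
in $G$, and $\rho$ is geometric.
\end{proof}

Since rigid representations are path-rigid, Theorem~\ref{thm:rigid} follows.

\subsection{Comments}

Path-rigidity entered the proof only through the constancy of rotation numbers.
(The minimal representation of Lemma~\ref{lem:minimal} is a limit of conjugates
of $\rho$, so it is $\chi$-equivalent to $\rho$ in any case.) Thus every
non-geometric representation has a deformation along which the rotation number of
some element varies.

Mann and Wolff~\cite{MW} also ask whether a representation must be rigid when all
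nearby representations are semi-conjugate to it. Our argument does not answer
this question, because the bending in Lemma~\ref{lem:wall} runs all the way to a
power of a Dehn twist.

\end{document}
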